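\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem*{rem*}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Mad}{M^{\mathrm{ad}}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\crt}{crit}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\pred}{pred}
\DeclareMathOperator{\OR}{OR}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Ult}{Ult}
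\DeclareMathOperator{\col}{Col}

\begin{document}
\title{On the Exact Threshold for Steel's Conjecture Regarding Weasels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steel conjectured in \cite{CMIP} that the mouse order between $\Omega+1$-iterable, $1$-small weasels can be read off from their cardinal successors at almost all regular $\alpha<\Omega$. Kruschewski and Schlutzenberg \cite{KS} proved this for weasels which have no admissible initial segment with a Woodin cardinal, and refuted it from an admissible mouse with a $\Sigma_1$-Woodin cardinal.

We close the gap between these results: the conjecture holds if and only if there is no admissible mouse with a Woodin cardinal. If there is such a mouse, then both directions of the conjecture fail, since there are weasels $\W<^*\R$ with $\alpha^{+\R}<\alpha^{+\W}$ for club many $\alpha$.

We also determine for which weasels $\R$ such a reversal occurs on a set of measure one, and show that the least admissible mouse with a Woodin cardinal iterates past a $<^*$-chain of $\Omega^+$ weasels.
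\end{abstract}

\section{Introduction}

On p.~28 of \cite{CMIP}, Steel conjectured that any two $\Omega+1$-iterable, $1$-small weasels $\W$ and $\R$ satisfy
\begin{equation}\label{eq:conj}
\W\leq^*\R\iff
\begin{array}{l}
\text{for some club }C\subset\Omega,\\
\alpha^{+\W}\leq\alpha^{+\R}\text{ for every regular }\alpha\in C.
\end{array}
\end{equation}
Here $\Omega$ is a measurable cardinal, fixed throughout, and a weasel is a premouse of height $\Omega$. We write $\W\leq^*\R$ if, in the coiteration of $\W$ with $\R$, the last model on the $\W$-side is reached without dropping and is an initial segment of the last model on the $\R$-side. If it is a proper initial segment, we write $\W<^*\R$.

Steel verified (\ref{eq:conj}) in the region where comparison is linear. Kruschewski and Schlutzenberg \cite{KS} extended this to all pairs of weasels in which no initial segment satisfies $KP$ together with ``there is a Woodin cardinal''. They also found the first counterexample. It requires a mouse in which the Woodin cardinal of an admissible initial segment is measurable, and they obtain this from an admissible mouse with a $\Sigma_1$-Woodin cardinal. To our knowledge, the status of the Conjecture between these two hypotheses has remained open.

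We will show that the Conjecture fails as soon as there is an admissible mouse with a Woodin cardinal. Together with the positive result of \cite{KS}, this makes its failure equivalent to the existence of the least such mouse, which we call $\Mad$, see Theorem \ref{thm:main}. In particular, the truth of the Conjecture does not depend on $\Omega$. The two weasels in the counterexample of \cite{KS} are mouse equivalent, so they refute the implication from left to right in (\ref{eq:conj}). Ours are ordered strictly, with their cardinal successors ordered strictly the other way, so they refute both implications.

As in \cite{KS}, we raise cardinal successors by making a long wellorder generic for Woodin's extender algebra. The obstacle is that the Woodin cardinal $\delta$ of $\Mad$ carries no measure, so it cannot be iterated linearly out to $\Omega$. Instead we send a smaller measurable cardinal $\kappa$ to $\Omega$. We find a single condition $p$, lying below $\kappa$, which forces the generic at $\kappa$ to have small rank. Admissibility at $\delta$ guarantees that whenever our wellorder fails to satisfy the current image of $p$, some extender, possibly far above the image of $\kappa$, induces a false axiom. We can therefore afford to use the measure on the image of $\kappa$ only at stages at which the image of $p$ is true. This gives Theorem \ref{thm:tree}, the main new ingredient.

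In Section \ref{sec:further} we characterize the weasels $\R$ below which a reversal occurs on a set of measure one, see Theorem \ref{thm:local}, and obtain a long chain in the mouse order, see Theorem \ref{thm:chain}.

Premice, $k$-maximal iteration trees and $(k,\theta)$-iterability are as in \cite{outline}, whose basic theory we use freely. A \emph{mouse} is a sound, $(\omega,\omega_1+1)$-iterable premouse, and a weasel is $\Omega+1$-iterable if it is $(0,\Omega+1)$-iterable. We write $M|\gamma$ for the initial segment of $M$ of height $\gamma$, and $M\|\gamma$ for its passive version. For $E$ on the sequence $\E^M$, $\lh(E)$ is its index and $\nu(E)$ its natural length. For a binary relation $A$ we put $A\rest\alpha=A\cap(\alpha\times\alpha)$. Definability allows parameters unless we say otherwise. Results of \cite{KS} are numbered as in the arXiv version of July 2022.

\section{Where the Threshold Lies}

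In this section we introduce $\Mad$, recall that the Conjecture holds below it, and record how iterable it is. The arguments here are standard. A premouse is \emph{admissible} if it is passive and satisfies $KP$ in the language of premice.

\begin{lem}\label{lem:minimal}
Let $P$ be an admissible mouse with a Woodin cardinal $\delta$, and suppose that no proper initial segment of $P$ is admissible with a Woodin cardinal. Then $P$ is $1$-small, $\delta$ is its largest cardinal, all its extenders are indexed below $\delta$, and $\rho_2^P=\omega$. There is at most one such $P$.
\end{lem}

\begin{proof}
If $E\in\E^P$, then $P|\crt(E)$ is admissible, so it has no Woodin cardinal. Thus $P$ is $1$-small.

Let $\gamma>\delta$ be least such that $P\|\gamma\models KP$. By reflection, $P\|\gamma\not\models ZF^-$, so $\gamma$ does not index an extender. Hence $P|\gamma$ is admissible, and so $\gamma=\OR^P$. Now if $\gamma'\in(\delta,\OR^P)$ were an index or were $\delta^{+P}$, then $P\|\gamma'\models ZF^-$, contradicting the choice of $\gamma$.

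Suppose that $\rho_2^P>\omega$. Let $\bar P$ be the transitive collapse of the $r\Sigma_2$-hull of $\emptyset$ in $P$, formed as usual with the first standard parameter and its solidity witnesses. Then $\bar P$ is sound and $\rho_2^{\bar P}=\omega$. The uncollapse is a near $1$-embedding, so it is $\Sigma_2$-elementary, and $\bar P$ is a mouse by copying. The hypothesis of an instance of $\Sigma_0$-collection is $\Pi_2$ and its conclusion is $\Sigma_1$. So $\bar P$ is admissible, and it has a Woodin cardinal. The real which codes the $r\Sigma_2$-theory of $\bar P$ is not in $\bar P$. It is in $P$, hence in some $P'\lhd P$ with $\rho_\omega^{P'}=\omega$. Mice projecting to $\omega$ are linearly ordered by $\unlhd$, so $\bar P\lhd P'\lhd P$, a contradiction. Thus $\rho_2^P=\omega$, and the same linearity gives uniqueness.
\end{proof}

\begin{defn}
We say that \emph{$\Mad$ exists} if there is an admissible mouse with a Woodin cardinal. In that case $\Mad$ denotes the unique mouse $P$ as in Lemma \ref{lem:minimal}.
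\end{defn}

Proper initial segments of an $\Omega+1$-iterable weasel $\W$ are mice. So $\W$ has an initial segment satisfying $KP$ with a Woodin cardinal iff $\Mad$ exists and $\Mad\lhd\W$. The positive result of Kruschewski and Schlutzenberg is the following.

\begin{thm}[{\cite[Theorem 11]{KS}}]\label{thm:KS}
Let $\W$ and $\R$ be $\Omega+1$-iterable weasels. If no initial segment of either one satisfies $KP$ together with ``there is a Woodin cardinal'', then (\ref{eq:conj}) holds for $\W$ and $\R$.
\end{thm}

\begin{lem}\label{lem:iterable}
Let $\T$ be a putative $1$-maximal iteration tree on $\Mad$, of any length. If $\T$ has a last model, then that model is wellfounded. If $\T$ has limit length, then it has exactly one cofinal wellfounded branch.
\end{lem}

\begin{proof}
Since $\rho_2^{\Mad}=\omega$, the $1$-maximal trees on $\Mad$ are the $\omega$-maximal ones, and the $Q$-structure $Q(b,\T)$ exists for every cofinal wellfounded branch $b$. By $1$-smallness it has the form $J_\beta(\M(\T))$. So the $Q$-structures of any two such branches are comparable under $\unlhd$, and the branches are equal by \cite[\S6]{outline}. Moreover, no proper initial segment of $\M_b^\T$ is admissible with a Woodin cardinal. Hence $Q(b,\T)$ is no higher than the least admissible set containing $\M(\T)$.

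For existence, let $\pi:H\to H_\theta$ be elementary, where $\theta$ is large and regular, $H$ is countable and transitive, and $\pi(\bar\T)=\T$. By uniqueness, $\bar\T$ follows any $(\omega,\omega_1+1)$-strategy for $\Mad$. This settles the successor case. In the limit case $\bar\T$ has a cofinal wellfounded branch $b$, and it suffices to show that $b\in H$.

By the bound above, $Q:=Q(b,\bar\T)\in H$. If $Q=\M_b^{\bar\T}$, then $b$ is the only cofinal branch whose model is isomorphic to $Q$. Otherwise $\delta(\bar\T)$ is not Woodin in $J(Q)$. Then, by the branch uniqueness theorem of \cite[\S6]{outline}, $b$ is the only cofinal branch whose model has an initial segment isomorphic to $J(Q)$. Either way, $b$ is the unique solution of a condition which is $\Sigma^1_1$ in codes for $\bar\T$ and $Q$. So $b\in H[g]$ for every $H$-generic $g\subset\col(\omega,\eta)$, where $\eta\in H$ is large enough. It follows that $b\in H$.
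\end{proof}

We also need to iterate the iterates of $\Mad$. Schlutzenberg \cite{stacks} proved the following, for $\theta$ regular and uncountable and $m<\omega$. If an $(m,\theta+1)$-strategy for an $m$-sound premouse has inflation condensation, and in particular if it is the only $(m,\theta+1)$-strategy, then it extends to an $(m,\theta,\theta+1)^*$-strategy. The latter acts on stacks of normal trees of length less than $\theta$. By Lemma \ref{lem:iterable} this applies to $\Mad$ with $m=1$ and $\theta=\Omega^+$. Since iterability passes to initial segments, we obtain:

\begin{cor}\label{cor:iterates}
Let $\T$ be a $1$-maximal tree on $\Mad$ of length $\Omega+1$, and let $\W\lhd\M_\Omega^\T$ be a weasel. Then $\W$ is $\Omega+1$-iterable.
\end{cor}

\section{The Counterexample}

From here until Theorem \ref{thm:main} we assume that $\Mad$ exists. Subsection \ref{sub:basic} isolates the properties of $\Mad$ that we use, and shows that they pass to the relevant iterates. The condition $p$ is defined in Subsection \ref{sub:algebra} and the cardinal $\kappa$ in Subsection \ref{sub:kappa}. Subsection \ref{sub:tree} contains the iteration, and Subsection \ref{sub:weasels} the main theorem.

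\subsection{Basic Premice and their Iterates}\label{sub:basic}

\begin{defn}
An extender $E\in\E^N$ is \emph{eligible} in the premouse $N$ if $\nu(E)$ is a cardinal of $N$. Such an extender is total on $N$.

A premouse $N$ is \emph{basic} if it is admissible, it has a largest cardinal $\delta$, which is inaccessible in $N$, all its extenders are indexed below $\delta$, and the following holds.
\begin{itemize}
\item[$(*)$] For every $X\in N$ with $X\subset N|\delta$ there is $\mu<\delta$ such that, for cofinally many $\nu<\delta$, some eligible $E$ has $\crt(E)=\mu$, $\nu(E)=\nu$ and
\[
i_E(X\cap N|\mu)\cap N|\nu=X\cap N|\nu.
\]
\end{itemize}
\end{defn}

\begin{lem}\label{lem:Mad basic}
$\Mad$ is basic.
\end{lem}

\begin{proof}
By Lemma \ref{lem:minimal}, only $(*)$ needs proof. We use the following theorem of Steel, which is stated in \cite[\S1]{defE} and proved in \cite{mim}. Let $K$ be a $(0,\omega_1+1)$-iterable premouse with no largest cardinal, and suppose that $K$ satisfies ``$E$ is a total wellfounded extender, $\nu=\nu(E)$ is regular, and $K\|\nu=\Ult(K,E)\|\nu$''. Then the trivial completion of $E$ is in $\E^K$.

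Let $K=\Mad|\delta$ and let $X$ be given. As $\delta$ is Woodin, some $\mu<\delta$ is ${<}\delta$-strong with respect to both $X$ and $\E^K$. Let $\nu>\mu$ be inaccessible in $K$. Choose an extender $F\in K$ witnessing this strength beyond $\nu$, with $i_F(\mu)>\nu$, and put $E=F\rest\nu$. The factor map from $\Ult(K,E)$ to $\Ult(K,F)$ is the identity below $\nu$. So $\Ult(K,E)\|\nu=K\|\nu$, the equation in $(*)$ holds, and $i_E(\mu)\geq\nu$. The last inequality implies $\nu(E)=\nu$, because otherwise $i_E(\mu)$ would have cardinality less than $\nu$ in $K$. Now apply Steel's theorem.
\end{proof}

\begin{lem}\label{lem:stabilize}
Let $N$ be basic with largest cardinal $\delta$. Let $\mathbb{P}\in N$ be a partial order such that $N$ contains no strictly increasing $\delta$-sequence from $\mathbb{P}$. Let $\lambda<\delta$, and let $F:\lambda\times\OR^N\to\mathbb{P}$ be $\Sigma_1$ over $N$ and nondecreasing in its second argument. Then there is $\zeta<\OR^N$ such that $F(x,\zeta')=F(x,\zeta)$ for all $x<\lambda$ and all $\zeta'\in[\zeta,\OR^N)$.

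In particular, every subset of an element of $N|\delta$ which is $\Sigma_1$ over $N$ belongs to $N$. Thus $\rho_1^N\geq\delta$.
\end{lem}

\begin{proof}
Suppose there is no such $\zeta$. By $\Sigma_1$-recursion, taking least witnesses at successor steps and suprema at limits, we obtain $\langle(\zeta_\xi,x_\xi):\xi<\delta\rangle\in N$ such that the $\zeta_\xi$ increase and $F(x_\xi,\zeta_\xi)<F(x_\xi,\zeta_{\xi+1})$. Since $\delta$ is regular in $N$, some $x$ equals $x_\xi$ for cofinally many $\xi$. The values $F(x,\zeta_\xi)$ for these $\xi$ form a strictly increasing $\delta$-sequence in $N$, a contradiction.

For the second statement it suffices to consider a $\Sigma_1$ set $S\subset\lambda$. Take $\mathbb{P}=\{0,1\}$, and let $F(x,\zeta)=1$ iff the $\zeta$-th level of the $S$-hierarchy of $N$ contains a witness to $x\in S$.
\end{proof}

The preservation of admissibility in the next lemma is due to Kruschewski and Schlutzenberg \cite[Lemma 36]{KS}. We include a proof of the case we need.

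\begin{lem}\label{lem:preserve}
Let $\T$ be a $1$-maximal tree on $\Mad$ such that each $E_\alpha^\T$ is eligible in $\M_\alpha^\T$. Then $\T$ has no drops in model or degree, its iteration maps are $\Sigma_2$-elementary, and all its models are basic.
\end{lem}

\begin{proof}
We argue by induction along $\T$. Let $E=E_\alpha^\T$, $\mu=\crt(E)$, $\beta=\pred_T(\alpha+1)$ and $M=\M_\beta^\T$, and let $\delta$ be the largest cardinal of $M$. As $\nu(E_\beta^\T)$ is a cardinal of $M$ above $\mu$, we have $\mu^{+M}<\lh(E_\beta^\T)$. So there is no drop in model. There is no drop in degree because $\mu<\delta\leq\rho_1^M$. Therefore the iteration maps are $1$-embeddings, and hence $\Sigma_2$-elementary.

Apart from admissibility, ``$N$ is basic'' is a $\Pi_2$ statement about $N|\delta$. So only $\Sigma_0$-collection remains to be checked. At a limit stage, the parameters of an instance come from an earlier model on the branch. By $\Sigma_2$-elementarity its hypothesis holds there, and the image of a bound is a bound.

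Consider $M'=\Ult_1(M,E)$ with ultrapower map $i$. By Lemma \ref{lem:stabilize} and admissibility, all the functions used to form $M'$ belong to $M$. Since $E$ is close to $M$ by \cite[6.1.5]{FSIT}, each measure $E_a$ is $\Sigma_1$ over $M$. So $E_a\in M|\delta$, again by Lemma \ref{lem:stabilize}. As $i(\delta)$ is the largest cardinal of $M'$, it suffices to bound the witnesses for a statement
\begin{equation}\label{eq:collection}
M'\models\forall\xi<i(\delta)\,\exists y\,\varphi(\xi,y,[a,f]),
\end{equation}
where $\varphi$ is $\Sigma_0$. For $\lambda<\delta$ let
\[
Z_\lambda=\{(u,\xi)\in[\mu]^{|a|}\times\lambda:M\models\exists y\,\varphi(\xi,y,f(u))\}.
\]
Then $Z_\lambda\in M$ by Lemma \ref{lem:stabilize}. The set $\{u:\forall\xi<\lambda\ (u,\xi)\in Z_\lambda\}$ belongs to $E_a$. Indeed, otherwise let $h(u)$ be the least $\xi<\lambda$ with $(u,\xi)\notin Z_\lambda$. Then $h\in M$, and by \L o\'s's theorem $[a,h]$ is a counterexample to (\ref{eq:collection}). Using collection in $M$, we get
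\[
M\models\forall\lambda<\delta\ \exists z\ \exists X\in E_a\ \forall u\in X\ \forall\xi<\lambda\ \exists y\in z\ \varphi(\xi,y,f(u)).
\]
By collection once more, a single $z\in M$ works for all $\lambda$. Since $\delta$ is regular in $M$ and $E_a\in M|\delta$, a single $X\in E_a$ then works for cofinally many $\lambda$, hence for all $\lambda$. By \L o\'s's theorem, $i(z)$ bounds the witnesses for (\ref{eq:collection}).
\end{proof}

\subsection{Wellorders and the Extender Algebra}\label{sub:algebra}

We use the following version of Woodin's extender algebra, cf.\ \cite[\S7]{outline}. Let $K\models ZFC$ be a passive premouse of height $\delta$. The \emph{formulas} of $K$ are built in $K$ from letters $v_{xy}$, for $x,y<\delta$, by negation and wellordered disjunction. A binary relation $A$ on ordinals makes $v_{xy}$ true iff $(x,y)\in A$, and this defines $A\models\varphi$.

Let $E$ be eligible in $K$, with critical point $\mu$. The \emph{axioms induced by $E$} are the formulas
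\[
\psi\rightarrow\bigvee_{\xi<\mu}\varphi_\xi,
\]
where $\vec\varphi=\langle\varphi_\xi:\xi<\mu\rangle\in K$ is a sequence of formulas from $K|\mu$, and $\psi=i_E(\vec\varphi)(\mu)$ belongs to $K|\nu(E)$. These axioms depend only on $K|\lh(E)$. We call $E$ \emph{bad} for $A$ if it induces an axiom which is false of $A$. We call $A$ \emph{good} for $K$ if no eligible extender of $K$ is bad for $A$.

Write $\varphi\leq_K\psi$ if $K$ contains a proof of $\varphi\to\psi$ from the induced axioms in the usual infinitary propositional calculus. This relation is uniformly definable over $K$ without parameters. If $A$ is good for $K$, $A\models\varphi$ and $\varphi\leq_K\psi$, then $A\models\psi$. Let $\B^K$ be the associated Lindenbaum algebra, in which we represent each class by its $<_K$-least member. The disjunction of a sequence in $K$ gives its supremum in $\B^K$.

For the rest of this subsection, $N$ is basic with largest cardinal $\delta$, $K=N|\delta$, and $\B=\B^K$. Note that $\B\in N$.

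\begin{lem}\label{lem:cc}
Every monotone $\delta$-sequence from $\B$ which belongs to $N$ is eventually constant. If $\langle\varphi_\xi:\xi<\delta\rangle\in N$ is any sequence from $\B$, then $\sum_{\xi<\delta}\varphi_\xi$ exists and equals $\sum_{\xi<\lambda}\varphi_\xi$ for some $\lambda<\delta$. A relation which is good for $K$ satisfies this sum iff it satisfies some $\varphi_\xi$. The dual statements hold for products.
\end{lem}

\begin{proof}
If the first statement fails, then by passing to a subsequence, and to complements if necessary, we find a strictly increasing $\langle\chi_\xi:\xi<\delta\rangle\in N$. Apply $(*)$ to the graph of $\vec\psi=\langle\chi_{\xi+1}:\xi<\delta\rangle$. We obtain $\mu$ and an eligible $E$ with critical point $\mu$, such that $\vec\psi\rest\mu\subset K|\mu$ and
\[
i_E(\vec\psi\rest\mu)(\mu)=\chi_{\mu+1}\in K|\nu(E).
\]
The corresponding axiom gives $\chi_{\mu+1}\leq\sum_{\xi<\mu}\chi_{\xi+1}\leq\chi_\mu$, a contradiction.

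The remaining statements follow by applying the first to the partial disjunctions $\bigvee_{\xi<\lambda}\varphi_\xi$. These are formulas of $K$ because $\delta$ is regular in $N$.
\end{proof}

Every set in $N$ has size at most $\delta$ in $N$. So all subsets of $\B$ in $N$ have sums and products, and good relations respect them.

\begin{defn}\label{def:p}
By $\Sigma_1$-recursion on $\zeta<\OR^N$, define for $x<\delta$
\[
s(x,\zeta)=\sum_{\eta<\zeta}d(x,\eta),\qquad
d(x,\zeta)=\prod_{y<\delta}\bigl(-v_{yx}+s(y,\zeta)\bigr),
\]
and let $w(\zeta)=\prod_{x<\delta}s(x,\zeta)$. Both $s(x,\zeta)$ and $w(\zeta)$ are nondecreasing in $\zeta$. By Lemmas \ref{lem:stabilize} and \ref{lem:cc}, $w$ is eventually constant. We let $p^N$ be its eventual value.
\end{defn}

The statement that $w(\zeta)=p^N$ for all $\zeta\geq\theta$ is $\Pi_1$ in $K$, $\theta$ and $p^N$. Hence $i(p^N)=p^{N'}$ whenever $i:N\to N'$ is a $\Sigma_2$-elementary map between basic premice.

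The next lemma rests on the fact that a generic wellorder is shorter than $\OR^N$. This fact is a consequence of the theorem of Kruschewski and Schlutzenberg that $\delta$-c.c.\ forcing preserves $KP$ \cite[Theorem 29]{KS}. We give a direct argument.

\begin{lem}\label{lem:p}
If $A$ is a wellorder of $\delta$ which is good for $K$, then $A\models p^N$.
\end{lem}

\begin{proof}
Write $|x|$ for the rank of $x$ in $A$. By Lemma \ref{lem:cc} and induction on $\zeta<\OR^N$,
\[
A\models s(x,\zeta)\iff|x|<\zeta,\qquad A\models d(x,\zeta)\iff|x|\leq\zeta.
\]
If $\zeta=\otp(A)<\OR^N$, then $A\models w(\zeta)$, so $A\models p^N$.

Suppose instead that $\otp(A)\geq\OR^N$. If equality holds, let $e_y=1$ for all $y<\delta$. Otherwise let $e_y=v_{yx}$, where $|x|=\OR^N$. In both cases $\langle e_y:y<\delta\rangle\in N$, and $A\models e_y$ iff $|y|<\OR^N$. For $\lambda\leq\delta$ and $\zeta<\OR^N$ put
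\[
c(\lambda,\zeta)=\prod_{y<\lambda}\bigl(-e_y+s(y,\zeta)\bigr).
\]
This is nonincreasing in $\lambda$ and nondecreasing in $\zeta$. By Lemma \ref{lem:stabilize}, $c(\delta,\zeta)$ has an eventual value $c$. Every $\zeta<\OR^N$ is the rank of some $y$, so $A\not\models c(\delta,\zeta)$. Thus $A\not\models c$.

Fix $\lambda<\delta$. By Lemma \ref{lem:stabilize} there is a $\zeta$ at which all the $s(y,\cdot)$ with $y<\lambda$ have reached their eventual values. Then $A\models c(\lambda,\zeta)$, and so $c(\lambda,\zeta)\not\leq c$. We have shown that
\[
N\models\forall\lambda<\delta\ \exists\zeta\ \bigl(c(\lambda,\zeta)\not\leq c\bigr).
\]
By collection and monotonicity, a single $\zeta<\OR^N$ works for all $\lambda<\delta$. But $\langle c(\lambda,\zeta):\lambda<\delta\rangle\in N$, so by Lemma \ref{lem:cc} there is $\lambda<\delta$ with $c(\lambda,\zeta)=c(\delta,\zeta)\leq c$. This is a contradiction.
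\end{proof}

\subsection{The Construction of $\kappa$}\label{sub:kappa}

Lemma \ref{lem:p} used the admissibility of $N$. By contrast, the fact that $p^N$ bounds the rank of the generic is witnessed by a single element of $N$. It therefore reflects to smaller cardinals, as we now make precise.

\begin{defn}\label{def:bound}
Let $K\models ZFC$ be a passive premouse of height $\delta$, and let $p$ be a formula of $K$. A \emph{bound for $p$ over $K$} is a pair $(\sqsubset,r)$, where $\sqsubset$ is a wellorder of $\delta$ and $r$ maps $\delta\times\delta$ to formulas of $K$, such that
\begin{enumerate}
\item ${\sqsubset}\rest\lambda$ and the restriction of $r$ to $\lambda\times\lambda$ belong to $K$ for all $\lambda<\delta$,
\item for every $x<\delta$ there is $\lambda<\delta$ with $p\leq_K\bigvee_{a<\lambda}r(x,a)$, and
\item for all $x,y,a<\delta$ there is $\lambda<\delta$ with
\[
r(x,a)\wedge v_{yx}\ \leq_K\bigvee_{a'<\lambda,\ a'\sqsubset a}r(y,a').
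\]
\end{enumerate}
\end{defn}

Conditions 1--3 are first order statements about $p$ over $(K,\sqsubset,r)$.

\begin{lem}\label{lem:bound}
Let $\W\models ZFC$ be a weasel, and let $p$ have a bound over $\W$. Let $A$ be a wellorder of $\Omega$ which is good for $\W$ and satisfies $p$. Then $\otp(A\rest\alpha)<\alpha^{+\W}$ for club many $\alpha<\Omega$.
\end{lem}

\begin{proof}
Let $(\sqsubset,r)$ be a bound. By condition 2, for every $x<\Omega$ there is a $\sqsubset$-least $a$ with $A\models r(x,a)$. Call it $f(x)$. By condition 3, $(y,x)\in A$ implies $f(y)\sqsubset f(x)$. So if $\alpha$ is closed under $f$, then
\[
\otp(A\rest\alpha)\leq\otp({\sqsubset}\rest\alpha)<\alpha^{+\W},
\]
where the second inequality holds by condition 1.
\end{proof}

\begin{lem}\label{lem:kappa}
Let $N=\Mad$ and $p=p^N$. There is an eligible $U\in\E^N$ such that, for $\kappa=\crt(U)$, we have $\nu(U)=\kappa^{+N}$, $p\in N|\kappa$, and $N$ contains a bound for $p$ over $N|\kappa$.
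\end{lem}

\begin{proof}
Let $\delta$ be the largest cardinal of $N$ and $K=N|\delta$. Choose $\theta\in[\delta,\OR^N)$ with $w(\theta)=p$, and a bijection $h:\delta\to\theta$ in $N$. Let $a'\sqsubset a$ iff $h(a')<h(a)$, and let $r(x,a)=d(x,h(a))$. Then $(\sqsubset,r)\in N$ by admissibility. By Definition \ref{def:p},
\[
p\leq s(x,\theta)=\sum_{a<\delta}r(x,a)
\quad\text{and}\quad
r(x,a)\cdot v_{yx}\leq s(y,h(a))=\sum_{a'\sqsubset a}r(y,a').
\]
By Lemma \ref{lem:cc} each of these sums is attained on a bounded set of indices. So $(\sqsubset,r)$ is a bound for $p$ over $K$.

Let $C$ be the set of cardinals $\kappa$ of $K$ such that $p\in K|\kappa$ and $K|\kappa$ is the universe of an elementary substructure of $(K,\sqsubset,r)$. Then $C\in N$, and $C$ is club in $\delta$ because $\delta$ is inaccessible in $N$. For $\kappa\in C$, the restriction of $(\sqsubset,r)$ to $\kappa$ is a bound for $p$ over $K|\kappa$.

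Let $\kappa$ be the critical point given by $(*)$ for $X=C$. If $C\cap\kappa$ were bounded in $\kappa$, it would be fixed by all the embeddings in $(*)$, and $C$ would be bounded in $\delta$. So $\kappa\in C$. Take an eligible $E$ with $\crt(E)=\kappa$ and $\nu(E)>\kappa^{+N}$. By the initial segment condition, the trivial completion $U$ of $E\rest\kappa^{+N}$ is in $\E^N$.
\end{proof}

\subsection{The Construction of the Iteration Tree}\label{sub:tree}

Fix $p$, $U$ and $\kappa$ as in Lemma \ref{lem:kappa}. Interleaving a genericity iteration with the iteration of a measure is a familiar device. What matters here is the rule which decides when the measure may be used.

\begin{thm}\label{thm:tree}
Let $A$ be a wellorder of $\Omega$. There is a $1$-maximal tree $\T$ on $\Mad$ of length $\Omega+1$, without drops, such that $i_{0\Omega}^\T(\kappa)=\Omega$ and the weasel $\W_A:=\M_\Omega^\T|\Omega$ satisfies
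\[
\otp(A\rest\alpha)<\alpha^{+\W_A}<\alpha^+
\]
for club many $\alpha<\Omega$.
\end{thm}

\begin{proof}
We define $\T$ by recursion, using only eligible extenders, so that Lemma \ref{lem:preserve} applies. Lemma \ref{lem:iterable} provides wellfounded ultrapowers, and the branches at limit stages, including $\Omega$. Write $N_\alpha$, $E_\alpha$ and $i_{\beta\alpha}$ for the models, extenders and embeddings of $\T$. Let $\delta_\alpha$ be the largest cardinal of $N_\alpha$, and let
\[
(p_\alpha,U_\alpha,\kappa_\alpha)=i_{0\alpha}(p,U,\kappa).
\]
Thus $p_\alpha=p^{N_\alpha}\in N_\alpha|\kappa_\alpha$. By ``bad'' we mean bad for $A$.

Suppose that $\alpha<\Omega$ and $\T\rest(\alpha+1)$ has been defined. The model $N_\alpha$ has cardinality at most $\max(\omega,|\alpha|)$, so $\delta_\alpha<\Omega$. Call an eligible extender $E$ of $N_\alpha$ a \emph{candidate at $\alpha$} if
\begin{itemize}
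\item $E$ is bad, or
\item $E=U_\alpha$ and $A\models p_\alpha$.
\end{itemize}
There is a candidate. For if no eligible extender is bad, then $A\rest\delta_\alpha$ is good for $N_\alpha|\delta_\alpha$, and so $A\models p_\alpha$ by Lemma \ref{lem:p}. We let $E_\alpha$ be the candidate of least index.

To continue $\T$ as a $1$-maximal tree we need $\lh(E_\beta)<\lh(E_\alpha)$ for all $\beta<\alpha$. The next two claims establish this for the two kinds of candidates. Their proofs use only $\T\rest(\alpha+1)$, and they apply to $\alpha=\Omega$ as well.

\begin{claim}\label{cl:bad}
If $\beta<\alpha$, $F$ is eligible in $N_\alpha$, and $\lh(F)\leq\lh(E_\beta)$, then $F$ is not bad.
\end{claim}

\begin{proof}
The ordinal $\lh(E_\beta)$ is a cardinal of $N_\alpha$, and $N_\alpha|\lh(E_\beta)=N_\beta\|\lh(E_\beta)$. So $\lh(F)<\lh(E_\beta)$ and $N_\alpha|\lh(F)=N_\beta|\lh(F)$. Also $\nu(F)$ is a cardinal of $N_\beta\|\lh(E_\beta)$. The largest cardinal of this structure is $\nu(E_\beta)$, which is a cardinal of $N_\beta$. By acceptability, $\nu(F)$ is a cardinal of $N_\beta$. Hence $F$ is eligible in $N_\beta$, and it induces the same axioms there. If $F$ were bad, it would be a candidate at $\beta$ of smaller index than $E_\beta$.
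\end{proof}

\begin{claim}\label{cl:measure}
If $A\models p_\alpha$, then $\lh(E_\xi)<\kappa_\alpha$ for all $\xi<\alpha$.
\end{claim}

\begin{proof}
Let $\gamma+1\leq_T\alpha$ and $\beta=\pred_T(\gamma+1)$. We first show that $\crt(E_\gamma)\leq\kappa_\beta$. Suppose not. Critical points increase along branches, so $\crt(i_{\beta\alpha})>\kappa_\beta$, and hence $p_\beta=p_\alpha$. Thus $A\models p_\beta$, and $U_\beta$ was a candidate at $\beta$. It follows that $\lh(E_\beta)\leq\lh(U_\beta)$. As $E_\beta$ is eligible, this gives
\[
\crt(E_\gamma)<\nu(E_\beta)\leq\kappa_\beta^{+N_\beta}.
\]
But $\crt(E_\gamma)$ is a cardinal of $N_\beta$, so it is at most $\kappa_\beta$, a contradiction.

Since there are no extenders of superstrong type on our sequences, we get
\[
\lh(E_\gamma)<i_{\beta,\gamma+1}(\crt(E_\gamma))\leq\kappa_{\gamma+1}\leq\kappa_\alpha.
\]
Every $\xi<\alpha$ is at most some $\gamma$ with $\gamma+1\leq_T\alpha$, so the claim follows.
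\end{proof}

This completes the definition of $\T$. The ordinals $\lh(E_\beta)$ are cofinal in $\Omega$ and are cardinals of $N_\Omega$. So $\Omega\leq\delta_\Omega$, and $\Omega$ is a cardinal of $N_\Omega$.

\begin{claim}\label{cl:final}
$\kappa_\Omega=\Omega$ and $A\models p_\Omega$.
\end{claim}

\begin{proof}
Let $\theta$ be large and regular. Choose an elementary $\pi:H\to H_\theta$ such that $H$ is transitive and of size less than $\Omega$, $\T,A\in\ran(\pi)$, and $\pi(\alpha)=\Omega$ for $\alpha=\crt(\pi)$. Then $\pi(A\rest\alpha)=A$. As in the proof of the Comparison Lemma \cite[\S3]{outline},
\[
\alpha<_T\Omega,\qquad\pi(N_\alpha)=N_\Omega,\qquad\pi\rest N_\alpha=i_{\alpha\Omega}.
\]
Let $\gamma+1$ be the successor of $\alpha$ on $[0,\Omega]_T$. Then $\crt(E_\gamma)=\alpha$.

Woodin's termination argument shows that $E_\gamma$ is not bad. In detail, let $\psi\to\bigvee_{\xi<\alpha}\varphi_\xi$ be an axiom induced by $E_\gamma$. The models $N_\alpha$ and $N_\gamma$ agree below their common value for $\alpha^+$. So $\vec\varphi\in N_\alpha$ and $\psi=i_{\alpha,\gamma+1}(\vec\varphi)(\alpha)$. As $\crt(i_{\gamma+1,\Omega})\geq\nu(E_\gamma)$, the map $i_{\gamma+1,\Omega}$ fixes $\psi$ and $\alpha$. Hence $\psi=\pi(\vec\varphi)(\alpha)$. If $A\models\psi$, then $A$ satisfies a term of $\pi(\vec\varphi)$, so by elementarity $A\rest\alpha$ satisfies some $\varphi_\xi$. This formula only mentions letters $v_{xy}$ with $x,y<\alpha$, so $A\models\varphi_\xi$. Thus the axiom is true of $A$.

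Since $E_\gamma$ is a candidate at $\gamma$, we must have $E_\gamma=U_\gamma$ and $A\models p_\gamma$. In particular $\kappa_\gamma=\alpha$. If $\alpha<\gamma$, then Claim \ref{cl:measure} yields
\[
\kappa_\gamma=\crt(E_\gamma)<\nu(E_\alpha)<\lh(E_\alpha)<\kappa_\gamma,
\]
which is absurd. So $\gamma=\alpha$. Therefore $\kappa_\Omega=i_{\alpha\Omega}(\alpha)=\Omega$. As $p_\alpha\in N_\alpha|\alpha$, we also have $p_\Omega=p_\alpha$, and so $A\models p_\Omega$.
\end{proof}

Now $\W_A=i_{0\Omega}(\Mad|\kappa)\models ZFC$. An eligible extender of $\W_A$ is eligible in $N_\Omega$, and its index is below some $\lh(E_\beta)$. So $A$ is good for $\W_A$ by Claim \ref{cl:bad}.

Let $(\sqsubset,r)\in\Mad$ be a bound for $p$ over $\Mad|\kappa$. Then $i_{0\Omega}(\sqsubset,r)$ satisfies conditions 1--3 of Definition \ref{def:bound} for $p_\Omega$ over $\W_A$. Moreover $i_{0\Omega}(\sqsubset)$ is a wellorder, since $\Mad$ contains an isomorphism of $\sqsubset$ with an ordinal and $N_\Omega$ is wellfounded. So $p_\Omega$ has a bound over $\W_A$. By Claim \ref{cl:final} and Lemma \ref{lem:bound}, $\otp(A\rest\alpha)<\alpha^{+\W_A}$ for club many $\alpha$.

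Finally, let $\alpha<\Omega$ be infinite. Then $\lh(E_{\alpha+1})$ is a cardinal of $\W_A$ above $\alpha$. It is less than $\alpha^+$, because $N_{\alpha+1}$ has cardinality at most $|\alpha|$.
\end{proof}

\subsection{The Failure of the Conjecture}\label{sub:weasels}

Suppose that $\R$ is a weasel with $\Mad\lhd\R$. Since $\rho_2^{\Mad}=\omega$, a $1$-maximal tree on $\Mad$ can be regarded as a $0$-maximal tree on $\R$. An extender which was applied to $\Mad$ now causes a drop from $\R$ to $\Mad$, and all models other than the first stay the same.

\begin{lem}\label{lem:below}
For every wellorder $A$ of $\Omega$, the weasel $\W_A$ is $1$-small and $\Omega+1$-iterable, and none of its initial segments is admissible with a Woodin cardinal. If $\R$ is an $\Omega+1$-iterable weasel with $\Mad\lhd\R$, then $\W_A<^*\R$.
\end{lem}

\begin{proof}
Iterability is Corollary \ref{cor:iterates}. The other properties in the first sentence are inherited from $\Mad|\kappa$ by elementarity.

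Regard the tree $\T$ of Theorem \ref{thm:tree} as a tree on $\R$. By the uniqueness in Lemma \ref{lem:iterable}, it follows every $(0,\Omega+1)$-strategy for $\R$. For $\alpha<\Omega$, the models $\M_\alpha^\T$ and $\W_A$ agree below $\lh(E_\alpha^\T)$, and this ordinal is a cardinal of $\W_A$. So $E_\alpha^\T$ is their least disagreement, and $\W_A$ has no extender at that index. Thus the coiteration of $\W_A$ with $\R$ consists of the trivial tree and $\T$, and it ends with $\W_A\lhd\M_\Omega^\T$.
\end{proof}

We now drop the assumption that $\Mad$ exists, and prove the main theorem.

\begin{thm}\label{thm:main}
Let $\Omega$ be a measurable cardinal. The following are equivalent, where $\W$ and $\R$ range over $\Omega+1$-iterable, $1$-small weasels.
\begin{enumerate}
\item There is an admissible mouse with a Woodin cardinal.
\item There are $\W<^*\R$ such that $\alpha^{+\R}<\alpha^{+\W}$ for club many $\alpha<\Omega$.
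\item The implication from left to right in (\ref{eq:conj}) fails for some $\W$ and $\R$.
\item The implication from right to left in (\ref{eq:conj}) fails for some $\W$ and $\R$.
\end{enumerate}
\end{thm}

\begin{proof}
Each of 3 and 4 implies 1, by Theorem \ref{thm:KS}. If $(\W,\R)$ witnesses 2, then it witnesses 3, because the regular cardinals are stationary in $\Omega$. In that case $(\R,\W)$ witnesses 4.

It remains to derive 2 from 1. Let $\R=J_\Omega(\Mad)$ be obtained by constructing over $\Mad$ without adding extenders. In each higher level, $\Mad$ is $\Sigma_1$-definable without parameters, and $\Mad$ is pointwise definable. So every $\Sigma_1$-elementary substructure of such a level includes $\Mad\cup\{\Mad\}$ and collapses to another such level. The usual argument for $L$ therefore shows that these levels are sound. Thus $\R$ is a weasel, and it is $1$-small. Every $0$-maximal tree on $\R$ comes from a $1$-maximal tree on $\Mad$ in the way described above. So $\R$ is $\Omega+1$-iterable by Lemma \ref{lem:iterable}.

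Since $\Omega$ is measurable and $\Mad$ is countable, $(\Mad)^\#$ exists. Let $\iota(\alpha)$ be the least Silver indiscernible for $L[\Mad]$ above $\alpha$. Then $\alpha^{+\R}<\iota(\alpha)$ for $\alpha<\Omega$, and $\iota(\Omega)<\Omega^+$. Choose a wellorder $A$ of $\Omega$ of order type $\iota(\Omega)$.

For club many $\alpha<\Omega$ there is an elementary $\pi:H\to H_{\Omega^+}$, with $H$ transitive, such that $\crt(\pi)=\alpha$, $\pi(\alpha)=\Omega$, and $A,(\Mad)^\#\in\ran(\pi)$. Such an $H$ computes $\iota(\alpha)$ correctly from $(\Mad)^\#$, so $\otp(A\rest\alpha)=\iota(\alpha)$. By Theorem \ref{thm:tree}, club many $\alpha$ therefore satisfy
\[
\alpha^{+\R}<\iota(\alpha)=\otp(A\rest\alpha)<\alpha^{+\W_A}.
\]
By Lemma \ref{lem:below}, the pair $(\W_A,\R)$ witnesses 2.
\end{proof}

\begin{cor}
The Conjecture holds at a measurable cardinal iff $\Mad$ does not exist. In particular, if it holds at one measurable cardinal, then it holds at all of them.
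\end{cor}

\begin{rem*}
Our hypothesis is strictly weaker than that of the counterexample in \cite{KS}, even in consistency strength. Let $M$ be the least admissible mouse with a $\Sigma_1$-Woodin cardinal $\delta$. By \cite[Lemma 23]{KS}, $\Mad\lhd M|\delta$. The absoluteness argument of Lemma \ref{lem:iterable} shows that $\Mad$ is iterable inside $M|\delta$. So $M|\delta$ is a transitive model of $ZFC$ in which there is a measurable cardinal and $\Mad$ exists.
\end{rem*}

\section{On the Weasels Involved in a Counterexample}\label{sec:further}

We finish with two further consequences of Theorem \ref{thm:tree}. Fix a normal measure $\mu_0$ on $\Omega$.

\begin{defn}
For a weasel $\W$, let $o(\W)$ be the ordinal represented by $\alpha\mapsto\alpha^{+\W}$ in $\Ult(V,\mu_0)$.
\end{defn}

The function $\alpha\mapsto\alpha^+$ represents $\Omega^+$, so $o(\W)\leq\Omega^+$. If $A$ is a wellorder of $\Omega$, then $\alpha\mapsto\otp(A\rest\alpha)$ represents $\otp(A)$. Hence, if $\Mad$ exists, Theorem \ref{thm:tree} gives
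\begin{equation}\label{eq:o}
\otp(A)<o(\W_A)<\Omega^+.
\end{equation}

\begin{thm}\label{thm:local}
For an $\Omega+1$-iterable weasel $\R$, the following are equivalent.
\begin{enumerate}
\item There is an $\Omega+1$-iterable weasel $\W\leq^*\R$ such that $\alpha^{+\R}<\alpha^{+\W}$ for $\mu_0$-almost every $\alpha$.
\item $\Mad$ exists, $\Mad\lhd\R$, and $\alpha^{+\R}<\alpha^+$ for $\mu_0$-almost every $\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume 2. Then $\Omega<o(\R)<\Omega^+$, so there is a wellorder $A$ of $\Omega$ of order type $o(\R)$. By (\ref{eq:o}) and Lemma \ref{lem:below}, $\W_A$ witnesses 1.

Conversely, let $\W$ witness 1. Then $o(\R)<o(\W)\leq\Omega^+$. By Theorem \ref{thm:KS}, $\Mad$ exists and is an initial segment of $\W$ or of $\R$. It remains to see that $\Mad\lhd\W$ implies $\Mad\lhd\R$. Let $(\T,\U)$ be the coiteration of $(\W,\R)$. Since $\Mad\lhd\W|\omega_1^\W$ and the main branch of $\T$ does not drop, $\Mad\lhd\M_\infty^\T\unlhd\M_\infty^\U$. If $\U$ is trivial, we are done. Otherwise the index of the first extender used in $\U$ is an uncountable cardinal of $\M_\infty^\U$, below which $\M_\infty^\U$ agrees with $\R$. As $\Mad$ is countable in $\M_\infty^\U$, we again have $\Mad\lhd\R$.
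\end{proof}

Although the weasels $\W_A$ refute the Conjecture when paired with larger weasels, any two of them satisfy it. This has the following consequence.

\begin{thm}\label{thm:chain}
Suppose that $\Mad$ exists. Then there is a $<^*$-increasing sequence $\langle\W_\xi:\xi<\Omega^+\rangle$ of $\Omega+1$-iterable, $1$-small weasels, each of which is a proper initial segment of a normal iterate of $\Mad$.
\end{thm}

\begin{proof}
By (\ref{eq:o}) and the regularity of $\Omega^+$, we can recursively choose weasels $\W_\xi$ of the form $\W_A$ such that the ordinals $o(\W_\xi)$ are strictly increasing. Let $\xi<\eta<\Omega^+$. By Lemma \ref{lem:below}, Theorem \ref{thm:KS} applies to $\W_\eta$ and $\W_\xi$. So $\W_\eta\leq^*\W_\xi$ would imply $o(\W_\eta)\leq o(\W_\xi)$. Hence $\W_\xi<^*\W_\eta$.
\end{proof}

\begin{rem*}
One may also restrict the Conjecture to pairs of mouse equivalent weasels. The counterexample of \cite{KS} refutes this restriction, whereas ours does not. We have not determined the exact threshold for the restricted statement.
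\end{rem*}

\end{document}
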